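\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fV}{{\mathfrak V}}
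\newcommand{\fW}{{\mathfrak W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title{Isomorphisms of quotients of the free semigroup algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every isometric isomorphism between quotients of free semigroup algebras by WOT closed ideals is unitarily implemented and comes from an automorphism of the row ball. The ideals are arbitrary and the number of variables may be infinite. Belinschi and Shamovich obtained the automorphism for completely isometric isomorphisms and ideals of varieties in finitely many variables. A linear isometry does not suffice. We also prove that complete isomorphisms between the algebras of two noncommutative varieties are similarities, and that in the commutative case all bounded isomorphisms are.
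\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the isomorphism problem for quotients of the free semigroup algebra $\cL_d$. The theory of this algebra was developed by Popescu \cite{Pop-dil, Pop-calc, Pop-multi} and by Davidson and Pitts \cite{DP-alg, DP-NP, DP-inv}. It can be viewed as the algebra $H^\infty(\fB_d)$ of bounded noncommutative (nc) functions on the row ball \cite{3S1}. Its quotients by WOT closed ideals include the algebras $H^\infty(\fV)$ of nc varieties $\fV \subset \fB_d$. If one allows $d=\infty$, these in turn include the multiplier algebras of all separable irreducible complete Pick spaces \cite{AM}. There are also quotients that no variety detects, such as $H^\infty/\theta H^\infty$ for a singular inner function $\theta$.

Davidson, Ramsey, and Shalit \cite{DRS} showed that the multiplier algebra of a classical variety in the ball determines the variety up to an automorphism of the ball. For $d<\infty$, an isometric isomorphism is enough for this (see also \cite{Hartz-iso}). Salomon, Shalit, and Shamovich \cite{3S1} obtained the analogous result for homogeneous nc varieties. For other nc varieties, the known results require a complete isometry. Shamovich \cite{Sha18} treated varieties with a scalar point, and Belinschi and Shamovich \cite[Theorem A]{BS} removed this assumption using iteration theory. Their theorem says that if $d,e<\infty$ and the algebras of $\fV\subset\fB_d$ and $\fW\subset\fB_e$ are completely isometrically isomorphic, then an automorphism of a row ball carries $\fV$ onto $\fW$.

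Weak-* continuous bounded isomorphisms were described in \cite{3S2} in terms of similarity envelopes. Varieties in other operator balls are studied in \cite{SamSha, SSSS}. In that generality, an isometric isomorphism of nc function algebras need not even be completely bounded \cite{SSSS}.

Section \ref{sec:prelim} contains the background and a proof that bounded isomorphisms between quotients of free semigroup algebras are always weak-* continuous (Proposition \ref{prop:auto}). In Section \ref{sec:schwarz}, we show that every contractive representation of $\cL_d$ satisfies a Schwarz inequality (Theorem \ref{thm:schwarz}). This allows us to recover the Hilbert space on which a quotient acts from its Banach algebra structure. In Section \ref{sec:isom}, we deduce the following strengthening of the theorem of Belinschi and Shamovich. The proof does not use their result.

\begin{thmA}[Theorem \ref{thm:main}]
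Let $d,e\in\N\cup\{\infty\}$ and let $\cI\subset\cL_d$ and $\cJ\subset\cL_e$ be proper WOT closed ideals. Every isometric algebra isomorphism $\alpha\colon\cL_d/\cI\to\cL_e/\cJ$ is unitarily implemented, and hence completely isometric. Moreover, after both ideals are viewed in $\cL_k$, $k=\max\{d,e\}$, by adjoining dummy variables, $\alpha^{-1}$ is induced by composition with an automorphism $F$ of $\fB_k$. In particular, $F$ maps the zero set of $\cI$ onto that of $\cJ$.
\end{thmA}

Multiplicativity cannot be dropped. In Example \ref{ex:banach}, we give two varieties in $\fB_2$ whose algebras are isometric as Banach spaces and are not isomorphic as algebras.

Lastly, Section \ref{sec:similar} deals with isomorphisms that are not isometric. We write $\|\alpha\|_c$ for the norm of $\alpha$ on columns, so that $\|\alpha\|\le\|\alpha\|_c\le\|\alpha\|_{cb}$.

\begin{thmB}[Theorem \ref{thm:similar}]
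Let $\fV\subset\fB_d$ and $\fW\subset\fB_e$ be nc varieties, $d,e\le\infty$, and let $\alpha\colon H^\infty(\fV)\to H^\infty(\fW)$ be a bounded isomorphism. If $\kappa=\|\alpha\|_c\|\alpha^{-1}\|_c$ is finite, then $\alpha$ is implemented by an invertible operator $X$ with $\|X\|\|X^{-1}\|\le\kappa$. If the algebras are commutative, then $\alpha$ is always implemented by an invertible operator, and one can arrange $\|X\|\|X^{-1}\|\le C\|\alpha\|\|\alpha^{-1}\|$ with a universal constant $C$.
\end{thmB}

The commutative case rests on a version of Bourgain's theorem \cite{Bourgain} for complete Pick algebras (Theorem \ref{thm:bourgain}). We do not know whether $\kappa$ is always finite for noncommutative algebras.

\section{Noncommutative varieties and their algebras}\label{sec:prelim}

Let $d\in\N\cup\{\infty\}$, with $\C^\infty=\ell^2$. The words in $z_1,z_2,\ldots$ form an orthonormal basis of the full Fock space $\cF_d$, and $\one$ is the empty word. We write $L_i$ and $R_i$ for left and right multiplication by $z_i$. Let $\cP$ be the unital algebra generated by the $L_i$, whose elements we call polynomials, and let $\cL_d$ be its WOT closure. The functional $f(0)=\langle f\one,\one\rangle$ is multiplicative on $\cL_d$. Since $L_i^*L_j=\delta_{ij}I$, we have $\cP^*\cP\subset\cP+\cP^*$.

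For a row contraction $T=(T_i)$, set $\Phi_T(Y)=\sum_iT_iYT_i^*$ and $\Delta_T(Y)=Y-\Phi_T(Y)$. We say that $T$ is pure if $\Phi_T^n(I)\to0$ strongly, and coisometric if $\Phi_T(I)=I$. Ideals are proper, two-sided, and WOT closed. Representations are bounded unital homomorphisms into some $B(\cH)$, states are unital contractive functionals, and normal means weak-* continuous. We use the following standard facts.

\begin{itemize}
\item[(F1)] $\cL_d$ is the commutant of the $R_i$, and its WOT and weak-* topologies agree. On bounded sets, weak-* convergence is convergence of the coefficients of $f\one$. Every $f\in\cL_d$ is the strong limit of a bounded sequence of polynomials. Every $R$-invariant subspace is the closed span of ranges of isometries from $\cL_d$ \cite{DP-inv, Pop-multi}.

\item[(F2)] Every row isometry is the direct sum of a multiple of $L$ and a coisometric row isometry \cite{Pop-dil}. For every pure row contraction $T$, there is a normal completely contractive representation of $\cL_d$ with $L_i\mapsto T_i$ \cite{Pop-calc}.

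\item[(F3)] For an ideal $\cI$, let $\cN_\cI=(\cI\cF_d)^\perp$. Compression to $\cN_\cI$ induces a completely isometric, weak-* homeomorphic isomorphism of $\cL_d/\cI$ onto a weak-* closed algebra $\cA_\cI\subset B(\cN_\cI)$ \cite{AP, DP-NP}.
\end{itemize}

We identify $\cL_d/\cI$ with $\cA_\cI$. By weak-* compactness, rows and columns over $\cA_\cI$, finite or not, lift to $\cL_d$ with the same norm. The space $\cN_\cI$ is coinvariant for both $L$ and $R$. Let $S$ and $\widetilde S$ be the compressions of $L$ and $R$, let $f(S)$ be the compression of $f\in\cL_d$, and let $\nu$ be the projection of $\one$ onto $\cN_\cI$. The $\widetilde S_i$ commute with $\cA_\cI$, and
\begin{equation}\label{eq:defect}
\Delta_S(I)=\Delta_{\widetilde S}(I)=\nu\nu^*,\qquad S_i\nu=\widetilde S_i\nu .
\end{equation}
The vector $\nu$ is cyclic for both tuples. Hence, it is cyclic and separating for $\cA_\cI$.

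The row ball $\fB_d$ consists of the $d$-tuples $Z$ of square matrices with $\|\Phi_Z(I)\|<1$. By (F2), elements of $\cL_d$ can be evaluated on $\fB_d$. We write $\fV(\cI)$ for the common zero set of $\cI$, and $\cI(\fS)$ for the ideal of functions vanishing on a non-empty set $\fS\subset\fB_d$. An nc variety is a non-empty set of the form $\fV=\fV(\cI)$. Its algebra of bounded nc functions is $H^\infty(\fV)=\cA_{\cI(\fV)}$ \cite{3S1}.

\subsection{Automatic continuity}

The argument below uses peak elements, as in Ando's work on the predual of $H^\infty$ \cite{Ando}. Let $b\in\cL_d$ with $\|b\|\le1$ and $b\ne I$. By the mean ergodic theorem, the means $\frac1n\sum_{j<n}b^j$ converge strongly to an orthogonal projection $P\in\cL_d$, and $P\neq I$. Since $P\one=P^*\one=\overline{P(0)}\one$, $P$ is scalar. Thus, $P=0$ and $I-b$ has dense range. It follows that $I-b(S)$ has dense range in $\cN_\cI$.

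\begin{lem}\label{lem:peak}
Let $f_n\in\cL_d$ satisfy $\sum_n\|f_n\one\|^2\le1$. Then there is a contraction $b\in\cL_d$, $b\ne I$, such that $\|f_n(I-b)\|\le1$ for all $n$.
\end{lem}
\begin{proof}
Choose polynomials $p_{n,k}$ with $\|p_{n,k}\one\|\le\|f_n\one\|$ and $\lim_kp_{n,k}\one=f_n\one$. There is a polynomial $h_k$ with $\re h_k=\sum_{n\le k}p_{n,k}^*p_{n,k}$ and $0\le h_k(0)\le1$. Set $m_k=(I+h_k)^{-1}\in\cL_d$, so that $m_k(0)\ge1/2$. For every vector $y$,
\[
\|y\|^2=\|m_ky\|^2+\|(I-m_k)y\|^2+2\sum_{n\le k}\|p_{n,k}m_ky\|^2 .
\]
Passing to a subsequence, assume that $m_k\to m$ weak-*. Then $p_{n,k}m_k\to f_nm$ coefficientwise, so $\|f_nm\|\le1$. Take $b=I-m$.
\end{proof}

\begin{lem}\label{lem:normal}
Let $\rho$ be a representation of $\cL_d$ with a cyclic vector $\xi$. Assume that $\xi$ is in the closure of the range of $\rho(I-b)$ for every contraction $b\ne I$ in $\cL_d$. Then $\rho$ is strongly continuous on bounded sets and normal.
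\end{lem}
\begin{proof}
The strong topology is metrizable on bounded subsets of $\cL_d$. Let $f_n\to0$ strongly and boundedly. To see that $\rho(f_n)\xi\to0$, we may pass to a subsequence with $\sum n^2\|f_n\one\|^2\le1$. Lemma \ref{lem:peak} gives $b$ with $\|f_n(I-b)\|\le1/n$. Hence, $\rho(f_n)\to0$ on the closure of the range of $\rho(I-b)$, which contains $\xi$. Replacing $f_n$ by $f_ng$ for $g\in\cL_d$, we get $\rho(f_n)\to0$ strongly. Normality follows from the Krein--Smulian theorem.
\end{proof}

The next proposition is due to Davidson and Pitts for automorphisms of $\cL_d$ \cite{DP-alg}. For isometries, it follows from the uniqueness of the predual, proved by Kennedy and Yang \cite{KY}.

\begin{prop}\label{prop:auto}
Every bounded isomorphism $\alpha\colon\cA_\cI\to\cA_\cJ$ is a weak-* homeomorphism.
\end{prop}
\begin{proof}
Set $\rho(f)=\alpha(f(S))$ and let $b\ne I$ be a contraction in $\cL_d$. Since $\rho(b)$ is power bounded, its means converge strongly to an idempotent $E\in\cA_\cJ$ whose kernel is the closure of the range of $\rho(I-b)$. Then $\alpha^{-1}(E)(I-b(S))=0$. Since $I-b(S)$ has dense range, $E=0$. Now apply Lemma \ref{lem:normal}, and do the same for $\alpha^{-1}$.
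\end{proof}

\section{Noncommutative Schwarz inequality}\label{sec:schwarz}

We need Popescu's Fej\'er--Riesz theorem \cite{Pop-multi} with an invertible factor, and we include the short proof.

\begin{lem}\label{lem:FR}
Let $q=\varepsilon I+\sum_ip_i^*p_i$, where $\varepsilon>0$ and the $p_i$ are finitely many polynomials of degree at most $n$. Then $q=g^*g$ for a polynomial $g$ of degree at most $n$ that is invertible in $\cL_d$.
\end{lem}
\begin{proof}
We have $R_i^*qR_j=\delta_{ij}q$. Thus, $R$ is a row isometry for the equivalent inner product $\langle q\,\cdot,\cdot\rangle$. It has no coisometric part, and its wandering space is spanned by $q^{-1}\one$. By (F2), there is a unitary $g$ from $(\cF_d,\langle q\,\cdot,\cdot\rangle)$ onto $\cF_d$ that commutes with $R$. So $g,g^{-1}\in\cL_d$ and $g^*g=q$. Finally, $g\one=(g^{-1})^*q\one$. Here $q\one$ is a polynomial of degree at most $n$, and $(g^{-1})^*$ maps each word to a combination of its suffixes.
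\end{proof}

For a representation $\rho$ of $\cL_d$, define $\widetilde\rho$ on $\cP+\cP^*$ by $\widetilde\rho(p_1+p_2^*)=\rho(p_1)+\rho(p_2)^*$. This is well defined, since $\cP\cap\cP^*=\C I$.

\begin{thm}\label{thm:schwarz}
If $\rho$ is a contractive representation of $\cL_d$, then $\rho(p)^*\rho(p)\le\widetilde\rho(p^*p)$ for every polynomial $p$.
\end{thm}
\begin{proof}
We use induction on the degree $n$ of $p$, the case $n=0$ being trivial. The difference $\widetilde\rho(p^*p)-\rho(p)^*\rho(p)$ does not change if a constant is added to $p$. Hence, we may assume that $p=\sum_iL_ip_i$ with $\deg p_i<n$. Then $p^*p=\sum_ip_i^*p_i$. By Lemma \ref{lem:FR}, $p^*p+\varepsilon I=g^*g$ with $g$ invertible and $\deg g<n$. Since $pg^{-1}$ is a contraction in $\cL_d$ and $\rho(p)=\rho(pg^{-1})\rho(g)$, we get
\[
\rho(p)^*\rho(p)\le\rho(g)^*\rho(g)\le\widetilde\rho(g^*g)=\widetilde\rho(p^*p)+\varepsilon I .
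\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{defn}\label{def:seminorm}
Let $\varphi$ be a normal state of $\cA_\cI$. A pair $(\rho,\xi)$ represents $\varphi$ if $\rho$ is a normal contractive representation of $\cA_\cI$ and $\varphi=\langle\rho(\cdot)\xi,\xi\rangle$. We set
\[
\|a\|_\varphi=\sup\{\|\rho(a)\xi\| \mid (\rho,\xi)\text{ represents }\varphi\}.
\]
\end{defn}

This definition involves no matrix norms. Nevertheless, the supremum is attained on a single completely contractive representation.

\begin{prop}\label{prop:max}
Every normal state $\varphi$ of $\cA_\cI$ is represented by a pair $(\sigma_\varphi,x_\varphi)$ such that $\sigma_\varphi$ is completely contractive, $x_\varphi$ is cyclic, and $\|a\|_\varphi=\|\sigma_\varphi(a)x_\varphi\|$ for all $a$. Moreover:
\begin{itemize}
\item[(i)] If $\varphi=\frac12(\langle\cdot\,y,y\rangle+\psi)$ for a unit vector $y\in\cN_\cI$ and a state $\psi$, then $\sigma_\varphi$ is unitarily equivalent to $\id\oplus\tau$, where $\tau(S)$ is coisometric. The summand $\tau$ may be absent.
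\item[(ii)] If $\cA_\cI$ is finite-dimensional, then $\sigma_\varphi$ is unitarily equivalent to $\id$.
\end{itemize}
\end{prop}
\begin{proof}
Extend $f\mapsto\varphi(f(S))$ to a state of $B(\cF_d)$, and let $x$ be the cyclic vector of its GNS representation. Let $\pi$ be the resulting representation of $\cL_d$ on the invariant subspace $\cH$ generated by $x$. Then $\pi$ is completely contractive and $\pi(L)$ is a row isometry. If $b\ne I$ is a contraction, the means of $\pi(b)$ converge to the orthogonal projection $E$ onto the orthogonal complement of the range of $\pi(I-b)$. Since $\varphi$ is normal and the means of $b$ tend to $0$, we have $\langle Ex,x\rangle=0$. By Lemma \ref{lem:normal}, $\pi$ is normal and strongly continuous on bounded sets.

The subspace $\cH_0=\overline{\pi(\cI)x}=\overline{\operatorname{span}}\,\pi(\cI)\cH$ is invariant and orthogonal to $x$. By (F3), the compression of $\pi$ to $\cH\ominus\cH_0$ defines a normal completely contractive representation $\sigma_\varphi$ of $\cA_\cI$. The vector $x_\varphi=x$ is cyclic, the pair represents $\varphi$, and
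\[
\|\sigma_\varphi(a)x\|=\inf\{\|\pi(f)x\|\mid f(S)=a\}.
\]
Let $(\rho,\xi)$ be any pair that represents $\varphi$. Given $p\in\cP$, write $p^*p=\re h$ with $h\in\cP$. By Theorem \ref{thm:schwarz},
\[
\|\rho(p(S))\xi\|^2\le\re\varphi(h(S))=\|\pi(p)x\|^2 .
\]
By (F1), the normality of $\rho$, and the strong continuity of $\pi$, we get $\|\rho(f(S))\xi\|\le\|\pi(f)x\|$ for all $f\in\cL_d$. Hence, $\|a\|_\varphi=\|\sigma_\varphi(a)x\|$.

By (F2) and normality, $\pi$ is the direct sum of $m$ copies of the identity representation and a representation $\pi'$ with $\pi'(L)$ coisometric. Since $x$ is cyclic, $m\le1$. The subspace $\cH_0$ splits accordingly, and the compression of a coisometric tuple to a coinvariant subspace is coisometric. Thus, for (i) we only need $m\ne0$. With $p$ and $h$ as above,
\[
\|py\|_{\cF_d}^2=\re\langle h(S)y,y\rangle\le2\re\varphi(h(S))=2\|\pi(p)x\|^2 .
\]
So $\pi(p)x\mapsto py$ extends to a non-zero operator $Y\colon\cH\to\cF_d$ with $Y\pi(L_i)=L_iY$. If $\pi(L)$ were coisometric, we would have $YY^*=\Phi_L^n(YY^*)\to0$, a contradiction.

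In case (ii), $\cN_\cI$ is finite-dimensional, and we can choose the extension to be a convex combination of vector states. Then $\pi(L)$ is the restriction of a multiple of $L$ to an invariant subspace, so $\pi'$ is absent.
\end{proof}

For a linear map $v$ from $\cA_\cI$ to a Hilbert space, let $\|v\|_c$ be the least $K\le\infty$ such that $\sum_i\|v(a_i)\|^2\le K^2\|\sum_ia_i^*a_i\|$ for all finite families $(a_i)$. For a representation $\rho$, let $\|\rho\|_c$ be the supremum of $\|\rho(\cdot)\xi\|_c$ over unit vectors $\xi$.

\begin{cor}\label{cor:column}
Every normal contractive representation $\rho$ of $\cA_\cI$ has $\|\rho\|_c=1$. If $\cA_\cI$ is commutative, then $\|\sum_ia_ia_i^*\|\le\|\sum_ia_i^*a_i\|$ for all finite families in $\cA_\cI$.
\end{cor}
\begin{proof}
If $(\rho,\xi)$ represents $\varphi$, then
\[
\sum_i\|\rho(a_i)\xi\|^2\le\sum_i\|\sigma_\varphi(a_i)x_\varphi\|^2\le\Big\|\sum_ia_i^*a_i\Big\|.
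\]
In the commutative case, apply this to the transpose map with respect to an orthonormal basis.
\end{proof}

\begin{rem}
The second assertion is the column-row property of Hartz \cite{Hartz-cr}, who proved it by a version of the Schur algorithm. The first should be compared with the work of Paulsen and Raghupathi \cite{PR} on logmodular algebras, where contractivity on columns of length two is assumed. Contractive representations need not be contractive on rows. Indeed, if $d<\infty$ and $\cI$ is generated by the words of length two, then the transposes of the $S_i$ form a row of norm $\sqrt d$.
\end{rem}

\section{The isometric isomorphism problem}\label{sec:isom}

From now on, $\cI\subset\cL_d$ and $\cJ\subset\cL_e$ are ideals, and $S'$ is the compression of the left creation operators to $\cN_\cJ$.

\begin{lem}\label{lem:pure}
A row contraction $g=(g_i)$ with entries in $\cL_e$ and $\|g(0)\|<1$ is pure.
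\end{lem}
\begin{proof}
Let $Q$ be the limit of the decreasing sequence $\Phi_g^n(I)$, so that $\Phi_g(Q)=Q$. Let $w$ be a word, and assume that $Q$ annihilates all shorter words. Since $g_i^*w-\overline{g_i(0)}w$ is a combination of shorter words,
\[
\|Q^{1/2}w\|^2=\sum_i\|Q^{1/2}g_i^*w\|^2=\|g(0)\|^2\|Q^{1/2}w\|^2 .
\]
Hence, $Qw=0$, and $Q=0$ by induction.
\end{proof}

\begin{prop}\label{prop:unitary}
For every isometric isomorphism $\alpha\colon\cA_\cI\to\cA_\cJ$, there is a unitary $U\colon\cN_\cI\to\cN_\cJ$ such that $\alpha(a)=UaU^*$.
\end{prop}
\begin{proof}
Fix unit vectors $y\in\cN_\cI$ and $y'\in\cN_\cJ$, and set
\[
\varphi(a)=\tfrac12\big(\langle ay,y\rangle+\langle\alpha(a)y',y'\rangle\big),\qquad\psi=\varphi\circ\alpha^{-1}.
\]
By Proposition \ref{prop:auto}, these states are normal, and composition with $\alpha$ is a bijection between the pairs that represent $\psi$ and those that represent $\varphi$. Hence, $\|\alpha(a)\|_\psi=\|a\|_\varphi$. By Proposition \ref{prop:max}, the map $\sigma_\varphi(a)x_\varphi\mapsto\sigma_\psi(\alpha(a))x_\psi$ extends to a unitary $U$ with $U\sigma_\varphi(a)=\sigma_\psi(\alpha(a))U$. Part (i) of that proposition applies to both states. So we may write $\sigma_\varphi=\id\oplus\tau$ and $\sigma_\psi=\id\oplus\tau'$, with $\tau(S)$ and $\tau'(S')$ coisometric. In particular, $\alpha$ is unitarily equivalent to a summand of $\sigma_\varphi$ and is completely contractive.

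Lift $\alpha(S)$ to a row contraction $g$ over $\cL_e$ and set $\lambda=g(0)$. Suppose that $\|\lambda\|=1$. Then $\sum_i\overline{\lambda_i}g_i$ is a contraction with value $1$ at $0$, so it equals $I$. Since $\alpha$ is injective, $\sum_i\overline{\lambda_i}S_i=I$. This is impossible, because $I-b(S)$ has dense range for $b=\sum_i\overline{\lambda_i}L_i$. Thus, $g$ is pure by Lemma \ref{lem:pure}, and so is its compression $\alpha(S)$.

It follows that $\Phi^n_{\sigma_\varphi(S)}(I)$ tends to $0$ on the reducing subspace $U^*\cN_\cJ$. The limit of this sequence is the projection onto the space of $\tau$, so $U^*\cN_\cJ\subset\cN_\cI$. By symmetry, $U\cN_\cI\subset\cN_\cJ$. The restriction of $U$ to $\cN_\cI$ is the required unitary.
\end{proof}

We recall the M\"obius automorphisms of $\fB_k$ (see \cite{DP-alg, 3S1}) in a form that covers $k=\infty$. Let $V=\left(\begin{smallmatrix}\gamma&\beta\\c&D\end{smallmatrix}\right)$ be a unitary on $\C\oplus\C^k$ with $\gamma\ne0$, so that $\|c\|=\|\beta\|<1$. For a row contraction $Z$, write $Zc=\sum_ic_iZ_i$ and set
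\[
u_V(Z)=\gamma(I-Zc)^{-1},\qquad F_V(Z)=\beta+u_V(Z)ZD .
\]

\begin{lem}\label{lem:mobius}
The map $F_V$ is an automorphism of $\fB_k$ with inverse $F_{V^*}$, and $f\mapsto f\circ F_V$ is a normal automorphism of $\cL_k$.
\end{lem}
\begin{proof}
Write $u=u_V(Z)$ and $F=F_V(Z)$. We have the identity of rows $(u,\,F)=(I,\,uZ)V$. Hence, $I-FF^*=u(I-ZZ^*)u^*$, and $F_V$ preserves both row contractions and strict row contractions. The same identity can be written as $(u^{-1},\,Z)=(I,\,u^{-1}F)V^*$. Its first entry gives $u^{-1}=u_{V^*}(F)$, and the remaining ones give $Z=F_{V^*}(F)$. By Lemma \ref{lem:pure}, $F_V(L)$ and $F_{V^*}(L)$ are pure. By (F2), they define normal endomorphisms of $\cL_k$, which are inverse to each other on the generators and hence everywhere.
\end{proof}

To compare $\cI$ and $\cJ$, set $k=\max\{d,e\}$ and adjoin dummy variables so that both sides have $k$ variables. If $k=\infty$, we adjoin infinitely many on both sides. Each ideal is replaced by its preimage under the map that sets the new variables to zero. This does not change $\cN_\cI$ or $\cA_\cI$, and it extends $S$ and the points of $\fV(\cI)$ by zeros.

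\begin{thm}\label{thm:main}
Every isometric isomorphism $\alpha\colon\cA_\cI\to\cA_\cJ$ is unitarily implemented. Moreover, there is an automorphism $F$ of $\fB_k$ such that
\[
\alpha^{-1}(f(S'))=(f\circ F)(S),\qquad f\in\cL_k .
\]
In particular, $\cI=\{f\circ F\mid f\in\cJ\}$ and $F$ maps $\fV(\cI)$ onto $\fV(\cJ)$.
\end{thm}
\begin{proof}
The first claim is Proposition \ref{prop:unitary}. Set $T=\alpha^{-1}(S')=U^*S'U$. By \eqref{eq:defect}, $\Delta_T(I)=\eta\eta^*$ for a non-zero $\eta\in\cN_\cI$. The entries of $T$ commute with those of $\widetilde S$, so $\Delta_T\Delta_{\widetilde S}(I)=\Delta_{\widetilde S}\Delta_T(I)$. Explicitly,
\[
\nu\nu^*+\sum_i(\widetilde S_i\eta)(\widetilde S_i\eta)^*=\eta\eta^*+\sum_j(T_j\nu)(T_j\nu)^* .
\]
Thus, the operators $A=(\nu,\widetilde S_1\eta,\widetilde S_2\eta,\ldots)$ and $B=(\eta,T_1\nu,T_2\nu,\ldots)$ from $\C\oplus\C^k$ to $\cN_\cI$ satisfy $AA^*=BB^*$. Their kernels have the same dimension: for $k<\infty$ the ranks agree, and for $k=\infty$ both kernels are infinite-dimensional because of the dummy variables. Hence, $B=AV$ for a unitary $V=\left(\begin{smallmatrix}\gamma&\beta\\c&D\end{smallmatrix}\right)$. This means that
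\[
(I-\widetilde Sc)\eta=\gamma\nu,\qquad T_j\nu=\beta_j\nu+\sum_iD_{ij}\widetilde S_i\eta .
\]
If $\gamma=0$, then the contraction $\widetilde Sc$ fixes $\eta$, and so does its adjoint. This is impossible, since the powers of $(Rc)^*$ tend to $0$ strongly. Therefore, $\gamma\ne0$.

Since $(\widetilde Sc)^n\nu=(Sc)^n\nu$, the first equation gives $\eta=u_V(S)\nu$. Then $\widetilde S_i\eta=u_V(S)S_i\nu$, and the second equation becomes $T_j\nu=F_V(S)_j\nu$. As $\nu$ is separating, $T=F_V(S)$. This is the required formula for the generators, with $F=F_V$. It extends to $\cL_k$ by normality. The last claims follow from it and Lemma \ref{lem:mobius}.
\end{proof}

The Banach space structure alone does not determine the variety.

\begin{example}\label{ex:banach}
Let $s,t\ne0$ with $|s|^2+|t|^2=1$, and assume that $s+t$ is real and non-zero. Let $\cI_{s,t}\subset\cL_2$ be the ideal generated by $z_1^2$, $z_2^2$, and $tz_1z_2-sz_2z_1$. It contains all words of length three. The vectors $\one$, $z_1$, $z_2$, $\bar sz_1z_2+\bar tz_2z_1$ form an orthonormal basis of $\cN_{\cI_{s,t}}$, in which the quotient $\cA_{s,t}$ consists of the matrices
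\[
M_{s,t}(a,x,y,w)=\begin{pmatrix}a&0&0&0\\x&a&0&0\\y&0&a&0\\w&ty&sx&a\end{pmatrix}.
\]
By homogeneity, $\cI_{s,t}=\cI(\{S/2\})$. Thus, $\cA_{s,t}$ is the algebra of an nc variety.

Put $v=(x,y)^T$, $r=(ty,sx)$, and $r'=(\bar ty,\bar sx)$. Then $\|r\|=\|r'\|$ and $rv=(s+t)xy=r'v$. Hence, there is a unitary $W$ on $\C^2$ with $Wv=v$ and $Wr^*=r'^*$. Conjugation by $1\oplus W\oplus1$ takes $M_{s,t}(a,x,y,w)$ to $M_{\bar s,\bar t}(a,x,y,w)$. So the linear map $M_{s,t}(a,x,y,w)\mapsto M_{\bar s,\bar t}(a,x,y,w)$ is a unital isometry of $\cA_{s,t}$ onto $\cA_{\bar s,\bar t}$.

On the other hand, an element of the radical $\{a=0\}$ has square zero precisely when $xy=0$. Therefore, modulo the square of the radical, an isomorphism or anti-isomorphism sends $z_1$ and $z_2$ to multiples of $z_1$ and $z_2$ in some order. It must then preserve the set $\{s/t,t/s\}$. For $(s,t)=(1+i,-i)/\sqrt3$, we have $s/t=-1+i$, and this set differs from its conjugate. The two algebras are then neither isomorphic nor anti-isomorphic.
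\end{example}

\section{Bounded isomorphisms and similarities}\label{sec:similar}

We begin with finite-dimensional quotients and obtain estimates that do not depend on the dimension. For finite subsets of the classical ball, the relation between isomorphisms of multiplier algebras and of the underlying spaces was studied by Ofek, Pandey, and Shalit \cite{OPS}. In finite dimensions, Proposition \ref{prop:max} allows us to take $\sigma_\varphi=\id$. Thus, $\|a\|_\varphi=\|ax_\varphi\|$ for a cyclic unit vector $x_\varphi\in\cN_\cI$. Taking direct sums of representing pairs shows that $\varphi\mapsto\|a\|_\varphi^2$ is concave.

\begin{lem}\label{lem:pietsch}
Let $\cA_\cI$ be finite-dimensional and let $v$ be a linear map from $\cA_\cI$ to a Hilbert space. Then $\|v\|_c<\infty$, and there is a state $\varphi$ such that $\|v(a)\|\le\|v\|_c\|a\|_\varphi$ for all $a$.
\end{lem}
\begin{proof}
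The constant $K=\|v\|_c$ is finite, since $\|v(a)\|^2$ is bounded by a multiple of the trace of $a^*a$. The functions $\omega\mapsto\sum_i(K^2\omega(a_i^*a_i)-\|v(a_i)\|^2)$ form a convex cone of affine functions on the state space of $B(\cN_\cI)$, and each has a non-negative maximum. By the minimax theorem, all of them are non-negative at some $\omega$. Let $\varphi=\omega|_{\cA_\cI}$. Since $\omega$ is a vector state of a multiple of the identity representation, $\omega(a^*a)\le\|a\|_\varphi^2$.
\end{proof}

The next proof uses a fixed point theorem to match two weights, a device familiar from the theory of BMO-regular lattices (see \cite{Rutsky}).

\begin{prop}\label{prop:kakutani}
Let $\alpha\colon\cA_\cI\to\cA_\cJ$ be an isomorphism of finite-dimensional quotients. Then $\alpha(a)=XaX^{-1}$ for some $X$ with $\|X\|\le\|\alpha\|_c$ and $\|X^{-1}\|\le\|\alpha^{-1}\|_c$.
\end{prop}
\begin{proof}
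Let $\Sigma$ and $\Sigma'$ be the state spaces of the two algebras. Fix $0<\varepsilon<1$ and points $\varphi_0$ and $\psi_0$ in their relative interiors. Set $\Sigma_\varepsilon=(1-\varepsilon)\Sigma+\varepsilon\varphi_0$ and $\Sigma'_\varepsilon=(1-\varepsilon)\Sigma'+\varepsilon\psi_0$. These compact convex sets lie in the relative interiors, where concave functions are continuous. For $\psi\in\Sigma'_\varepsilon$, let
\[
\Gamma(\psi)=\{\varphi\in\Sigma_\varepsilon\mid(1-\varepsilon)\|\alpha(a)\|_\psi^2\le\|\alpha\|_c^2\|a\|_\varphi^2\text{ for all }a\}.
\]
By concavity, this set is convex. It contains $(1-\varepsilon)\varphi_1+\varepsilon\varphi_0$, where $\varphi_1$ is given by Lemma \ref{lem:pietsch} for $v(a)=\alpha(a)x_\psi$. By continuity, $\Gamma$ has closed graph. Define $\Gamma'(\varphi)\subset\Sigma'_\varepsilon$ in the same way using $\alpha^{-1}$.

Kakutani's theorem, applied to $(\varphi,\psi)\mapsto\Gamma(\psi)\times\Gamma'(\varphi)$, gives a pair with $\varphi\in\Gamma(\psi)$ and $\psi\in\Gamma'(\varphi)$. The operator $X_\varepsilon\colon ax_\varphi\mapsto\alpha(a)x_\psi$ implements $\alpha$ and satisfies both bounds up to the factor $(1-\varepsilon)^{-1/2}$. Take a limit point as $\varepsilon\to0$.
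\end{proof}

\subsection{Commutative quotients}

Bourgain \cite{Bourgain} proved that every operator from the disc algebra to a Hilbert space is $2$-summing (for a related recent result on subdiagonal algebras, see \cite{GHXZ}). We need a version of this for commutative quotients of $\cL_d$. The scheme of the proof is that of Bourgain and Kislyakov \cite{Kislyakov}: analytic truncation, a partition of unity adapted to a weight, and Maurey's extrapolation argument. The next two lemmas replace the outer functions used on the disc.

In these lemmas, $\cA=\cA_\cI$ is commutative and finite-dimensional, and $\one\in\cN_\cI$. Then $a\mapsto a\one$ is a bijection of $\cA$ onto $\cN_\cI$, and $\chi(a)=\langle a\one,\one\rangle$ is a character. Taking $\pi=\id$ and $x=\one$ in the proof of Proposition \ref{prop:max}, we see that $\|a\|_\chi=\|a\one\|$. The first lemma is a form of the fact that extremal functions in complete Pick spaces are contractive multipliers \cite{MT}.

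\begin{lem}\label{lem:cutoff}
For $g\in\cA$ and $t>0$, define $m=m(g,t)\in\cA$ by $m\one=t^2(t^2+g^*g)^{-1}\one$. Then the column and the row with entries $m$ and $gm/t$ are contractions.
\end{lem}
\begin{proof}
Let $x=m\one\oplus t^{-1}gm\one$. By commutativity,
\[
\langle(a\oplus a)x,x\rangle=\langle am\one,(I+t^{-2}g^*g)m\one\rangle=\chi(a)\chi(m).
\]
Thus, $\|x\|^2=\chi(m)\le1$, and $(\id\oplus\id,x/\|x\|)$ represents $\chi$. Hence, the vector $(a\oplus a)x=ma\one\oplus t^{-1}gma\one$ has norm at most $\|a\one\|$. This proves the claim for the column, and Corollary \ref{cor:column} gives it for the row.
\end{proof}

\begin{lem}\label{lem:partition}
Let $u\in\cA$ be invertible and define $s\in\cA$ by $s\one=|u|\one$, where $|u|=(u^*u)^{1/2}$. For $t>0$, the elements $r_t=t(t+s)^{-1}$ and $I-r_t$ are well defined contractions, and $\|ur_t^2\|\le t/2$. Moreover, $\theta_t=r_t(I-r_t)$ satisfies
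\begin{equation}\label{eq:square}
\int_0^\infty\theta_t^*\theta_t\frac{dt}t\le\frac I2,\qquad\int_0^\infty\theta_t\theta_t^*\frac{dt}t\le\frac I2,\qquad140\int_0^\infty\theta_t^4\frac{dt}t=I .
\end{equation}
\end{lem}
\begin{proof}
Let $q=u^*u$ and $m_t=m(u,t)$. Since $|u|=\frac2\pi\int_0^\infty q(t^2+q)^{-1}dt$, applying both sides to $\one$ shows that $s=\frac2\pi\int_0^\infty(I-m_t)\,dt$. By Lemma \ref{lem:cutoff},
\begin{align*}
2\re\langle(I-m_t)y,y\rangle&=\|y-m_ty\|^2+\|y\|^2-\|m_ty\|^2\\
&\ge\|y-m_ty\|^2+t^{-2}\|um_ty\|^2\ge\langle q(t^2+q)^{-1}y,y\rangle,
\end{align*}
since the last expression is the minimum of $\|y-z\|^2+t^{-2}\|uz\|^2$ over $z$. Integrating, we get $2\re s\ge|u|$. The same argument with $m_t^*$ and $u^*$, using the row, gives $2\re s\ge|u^*|$.

In particular, $\re s$ is positive definite, and $\re\langle(I-r_t)y,r_ty\rangle=t^{-1}\re\langle sr_ty,r_ty\rangle\ge0$. It follows that $r_t$ and $I-r_t$ are contractions and that
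\[
\||u|^{1/2}r_ty\|^2\le2t\re\langle y-r_ty,r_ty\rangle\le\tfrac t2\|y\|^2 .
\]
The same bound holds for $|u^*|^{1/2}r_t^*$. Writing $u=|u^*|^{1/2}W|u|^{1/2}$ with $W$ unitary, we obtain $\|ur_t^2\|=\|r_tur_t\|\le t/2$.

Finally, $t\frac{d}{dt}r_t=\theta_t$, and $r_t$ tends to $0$ as $t\to0$ and to $I$ as $t\to\infty$. With $z=r_ty$,
\[
t\frac d{dt}\|r_ty\|^2=2\re\langle(I-r_t)z,z\rangle\ge2\|(I-r_t)z\|^2=2\|\theta_ty\|^2 .
\]
This gives the first inequality in \eqref{eq:square}, and the second is obtained from $r_t^*$. The last identity follows from $\int_0^1r^3(1-r)^3dr=1/140$.
\end{proof}

\begin{thm}\label{thm:bourgain}
Let $\cA_\cI$ be commutative and finite-dimensional. Every linear map $v$ from $\cA_\cI$ to a Hilbert space satisfies $\|v\|_c\le7000\|v\|$.
\end{thm}
\begin{proof}
Since columns lift, we may replace $\cI$ by $\{f\in\cI\mid f(0)=0\}$. The quotient remains commutative, and now $\one\in\cN_\cI$. Let $K=\|v\|_c$. By Lemma \ref{lem:pietsch}, $\|v(a)\|\le K\|au\one\|$, where $u\one=x_\varphi$ is a cyclic unit vector. In particular, $u$ is invertible. Let $s$, $r_t$, and $\theta_t$ be as in Lemma \ref{lem:partition}. Let $\omega_i$ be independent random variables, uniformly distributed on the circle, and put $\lambda=50$.

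First, let $g=\sum_i\omega_ig_i$, where $g_i\in\cA_\cI$ and $\sum_ig_i^*g_i\le I$. By Corollary \ref{cor:column}, $\sum_ig_ig_i^*\le I$, and so
\[
\E\|g^*g\one\|^2=\Big\|\sum_ig_i^*g_i\one\Big\|^2+\sum_{i\ne j}\|g_i^*g_j\one\|^2\le2\sum_j\|g_j\one\|^2 .
\]
Set $\widehat g=g\,m(g,\lambda)$ and $q=g^*g$. By Lemma \ref{lem:cutoff}, $\|\widehat g\|\le\lambda$. Moreover,
\begin{equation}\label{eq:trunc}
\E\|(g-\widehat g)\one\|^2=\E\langle q^3(\lambda^2+q)^{-2}\one,\one\rangle\le\frac{\E\|q\one\|^2}{4\lambda^2}\le\frac1{2\lambda^2}\sum_j\|g_j\one\|^2 .
\end{equation}

Now let $\sum_if_i^*f_i\le I$ and $f=\sum_i\omega_if_i$. Apply the above to $g^{(t)}=(I-r_t)\theta_tf$. Since $I-r_t=r_ts/t$, the last sum in \eqref{eq:trunc} is at most $t^{-2}\|\theta_ts\one\|^2$. By \eqref{eq:square}, $f=140\int_0^\infty\theta_t^2r_tg^{(t)}\frac{dt}t$, and the element
\[
h=140\int_0^\infty\theta_tr_t\widehat{g^{(t)}}\theta_t\frac{dt}t
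\]
has norm at most $70\lambda=3500$. Furthermore,
\[
(f-h)u\one=140\int_0^\infty\theta_t(I-r_t)\,ur_t^2\,\big(g^{(t)}-\widehat{g^{(t)}}\big)\one\frac{dt}t .
\]
Using Lemma \ref{lem:partition}, \eqref{eq:trunc}, and $\|s\one\|=\|u\one\|=1$, we get
\[
\E\|(f-h)u\one\|^2\le\frac{140^2}2\int_0^\infty\frac{t^2}4\cdot\frac{\|\theta_ts\one\|^2}{2\lambda^2t^2}\frac{dt}t\le\frac{140^2}{32\lambda^2}<\frac14 .
\]
Therefore,
\[
\Big(\sum_i\|v(f_i)\|^2\Big)^{1/2}=\big(\E\|v(h)+v(f-h)\|^2\big)^{1/2}\le3500\|v\|+\frac K2 .
\]
Thus, $K\le3500\|v\|+K/2$. Since $K$ is finite, the theorem follows.
\end{proof}

\subsection{Application to varieties}

\begin{thm}\label{thm:similar}
Let $\fV\subset\fB_d$ and $\fW\subset\fB_e$ be nc varieties and let $\alpha\colon H^\infty(\fV)\to H^\infty(\fW)$ be a bounded isomorphism. Assume that either
\begin{itemize}
\item[(i)] $\kappa=\|\alpha\|_c\|\alpha^{-1}\|_c<\infty$, or
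\item[(ii)] the algebras are commutative and $\kappa=7000^2\|\alpha\|\|\alpha^{-1}\|$.
\end{itemize}
Then $\alpha(a)=XaX^{-1}$ for an invertible operator $X$ with $\|X\|\|X^{-1}\|\le\kappa$.
\end{thm}
\begin{proof}
Write $\cI=\cI(\fV)$ and $\cJ=\cI(\fW)$. For a non-empty finite set $\mu\subset\fV$, let $\cI_\mu=\cI(\mu)$, and let $\cJ_\mu$ be the preimage of $\alpha(\cI_\mu/\cI)$ in $\cL_e$. By Proposition \ref{prop:auto}, $\cJ_\mu$ is WOT closed. These ideals have finite codimension and decrease to $\cI$ and $\cJ$, respectively. Set $\cN_\mu=\cN_{\cI_\mu}$ and $\cN'_\mu=\cN_{\cJ_\mu}$.

The union of the $\cN_\mu$ is dense in $\cN_\cI$. Indeed, its orthogonal complement in $\cF_d$ is $R$-invariant, so by (F1) it is spanned by ranges of elements of $\cL_d$. By (F3), these elements belong to every $\cI_\mu$, and hence to $\cI$. Likewise, the union of the $\cN'_\mu$ is dense in $\cN_\cJ$.

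The map $\alpha$ induces isomorphisms $\alpha_\mu\colon\cA_{\cI_\mu}\to\cA_{\cJ_\mu}$. Since columns lift, the norms and column norms of $\alpha_\mu^{\pm1}$ are at most those of $\alpha^{\pm1}$. By Proposition \ref{prop:kakutani}, together with Theorem \ref{thm:bourgain} in case (ii), $\alpha_\mu$ is implemented by $X_\mu\colon\cN_\mu\to\cN'_\mu$ with $\|X_\mu\|=1$ and $\|X_\mu^{-1}\|\le\kappa$. On $\cN'_\mu$, we have $a^*X_\mu^*=X_\mu^*\alpha(a)^*$ for all $a\in\cA_\cI$.

For $\mu_0\subset\mu$, the space $\cN_{\mu_0}$ is the common kernel of the $a^*$ with $a\in\cI_{\mu_0}/\cI$, and $\cN'_{\mu_0}$ is the common kernel of the corresponding $\alpha(a)^*$. Hence, $X_\mu^*$ maps $\cN'_{\mu_0}$ onto $\cN_{\mu_0}$. These spaces are finite-dimensional, so along a subnet $X_\mu^*$ converges on every $\cN'_{\mu_0}$. The limit $Y$ maps $\bigcup\cN'_\mu$ onto $\bigcup\cN_\mu$ and satisfies $\kappa^{-1}\|y\|\le\|Yy\|\le\|y\|$ and $a^*Y=Y\alpha(a)^*$. Extend $Y$ by continuity and set $X=Y^*$.
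\end{proof}

By \cite{AM}, part (ii) applies to the multiplier algebras of separable irreducible complete Pick spaces. These algebras are commutative and semisimple, so every algebraic isomorphism between two of them is bounded, and thus it is a similarity. In the noncommutative setting, Shamovich \cite{Sha26} has shown that for $d<\infty$, the automorphism group of $\cL_d$ is generated by inner and unitarily implemented automorphisms. Hence, these automorphisms are similarities too. By Theorem \ref{thm:similar}, the case of arbitrary varieties reduces to the following question.

\begin{question}
Is every bounded isomorphism $H^\infty(\fV)\to H^\infty(\fW)$ bounded on columns?
\end{question}

\end{document}
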